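\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rmax}{\operatorname{rmax}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Symplectic capacities over compact symmetric spaces]{Invariant convex domains over compact symmetric spaces and their symplectic capacities}
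\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Gromov width and the Hofer--Zehnder capacity of the unit disc cotangent bundle of every invariant reversible Finsler metric on every compact symmetric space. Both equal the smaller of twice the systole and the length of the shortest contractible closed geodesic. We also treat all non-reversible invariant metrics when the flat factor has dimension at most one, and we compute the $\pi_1$-sensitive Hofer--Zehnder capacity without any restriction.
\end{abstract}

\maketitle

\section{Introduction}

Let $N=K/H$ be a compact connected Riemannian symmetric space with base point $o$, where $K$ is the identity component of the isometry group. Let $\fk=\fh\oplus\fl$ be the Cartan decomposition, $\fa\subset\fl$ a maximal abelian subspace and $W$ its Weyl group. The centre $\fz$ of $\fk$ lies in $\fa$ and is tangent to the flat factor of $N$. By an \emph{invariant domain} we mean a bounded, open, convex, $W$-invariant neighbourhood $\Omega$ of $0$ in $\fa$. It defines
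\[
D_\Omega N:=\{[k,\xi]\mid k\in K,\ \xi\in\Omega\}\subset K\times_H\fl\cong TN\cong T^*N .
\]
By Kostant's convexity theorem, these are exactly the bounded, open, fibrewise convex, $K$-invariant neighbourhoods of the zero section. Equivalently, they are the unit disc cotangent bundles of the invariant Finsler metrics, which need not be smooth or reversible. On $\fa$ the Finsler metric is the support function
\[
F_\Omega(X):=\sup_{\xi\in\Omega}\langle\xi,X\rangle .
\]
The unit ball of $\fa$ gives the Riemannian disc bundle $D_1N$.

\subsection*{Closed geodesics}
Up to the action of $K$, the closed geodesics of $N$ are the loops $t\mapsto\exp(tv)o$ with $v$ in the unit lattice $\Lambda:=\{v\in\fa\mid\exp(v)o=o\}$. The Finsler length of such a loop is $F_\Omega(v)$. The contractible ones form a sublattice $\Lambda_c\subset\Lambda$. With $\min\emptyset=\infty$, put
\[
\ell(\Omega):=\min_{v\in\Lambda_c\setminus 0}F_\Omega(v),\qquad
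w(\Omega):=\min_{v\in\Lambda\setminus 0}\big(F_\Omega(v)+F_\Omega(-v)\big).
\]
Thus $\ell(\Omega)$ is the length of the shortest contractible closed geodesic. For a reversible metric, $w(\Omega)$ is twice the systole $\sys$.

\subsection*{Known values}
Bimmermann \cite{Bim25} identified the maximal Weinstein neighbourhood of a symmetric $R$-space with a dense subset of a Hermitian symmetric space. She deduced that its Gromov width $c_G$ and its Hofer--Zehnder capacity $c_{HZ}$ both equal $\sys$ if $N$ is simply connected, and $2\cdot\sys$ otherwise. She also found $c_{HZ}(D_1N)$ for simply connected $R$-spaces and for real quadrics. She left open the Gromov width of $D_1N$ in higher rank, and $c_{HZ}(D_1N)$ for the remaining $R$-spaces. Spaces of rank one had been considered earlier in \cite{FR21,Bim24}. For flat tori, Benedetti, Bimmermann and Zehmisch \cite{BBZ23} computed $c_{HZ}$ for reversible Finsler metrics and $c_G$ for Riemannian ones. The recent theorem of \cite{OAI26} on symmetric polar products extends the latter to reversible Finsler metrics. See \cite{BS26} for a current overview and for results on non-homogeneous metrics on $\mathrm S^2$.

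\subsection*{Capacities}
Our main result covers all compact symmetric spaces.

\begin{theorem}\label{main}
Let $N$ be a compact symmetric space and $\Omega$ an invariant domain such that $\Omega\cap\fz$ has a centre of symmetry. Then
\[
c_G(D_\Omega N)=c_{HZ}(D_\Omega N)=\min\{\ell(\Omega),w(\Omega)\}.
\]
The assumption holds for every $\Omega$ if $\dim\fz\le1$, and for every $N$ if the Finsler metric is reversible. If $\pi_1(N)$ is finite, the common value is $\ell(\Omega)$.
\end{theorem}

The proof uses the preprint \cite{OAI26} only for the lower bound, and only when $\dim\fz\geq2$ and $\Omega\cap\fz$ is not an ellipsoid. None of the other results in this introduction depends on it.

\subsection*{Disc tangent bundles}
For Riemannian metrics the answer can be expressed through curvature.

\begin{corollary}\label{riem}
Let $N$ be a compact symmetric space with maximal sectional curvature $\kappa\ge0$. Then
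\[
c_G(D_1N)=c_{HZ}(D_1N)=\min\Big\{\frac{2\pi}{\sqrt\kappa},\ 2\cdot\sys\Big\}.
\]
\end{corollary}

This includes every compact connected Lie group with a bi-invariant metric. For example, all quotients of $\mathrm{SU}(n)$ by central subgroups, with $|X|^2=-\operatorname{tr}X^2$, give the value $2\sqrt2\,\pi$.

Now let $N$ be an indecomposable symmetric $R$-space. For its standard metric the unit lattice is cubic \cite{Loo85,EHQ25}, that is, $\Lambda=\sys\cdot\Z^r$ in an orthonormal basis of $\fa$. For $1\le p\le\infty$, let $D^{(p)}N$ be the domain whose Finsler metric is the $p$-norm in this basis.

\begin{corollary}\label{rspaces}
For every indecomposable symmetric $R$-space $N$,
\[
c_G(D^{(p)}N)=c_{HZ}(D^{(p)}N)=
\begin{cases}
\sys,&\text{if }\pi_1(N)=0,\\
2^{1/p}\cdot\sys,&\text{if }\pi_1(N)\neq0\text{ and }\mathrm{rk}(N)\geq2,\\
2\cdot\sys,&\text{if }\pi_1(N)\neq0\text{ and }\mathrm{rk}(N)=1.
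\end{cases}
\]
\end{corollary}

For $p=1$ the domain $\Omega$ is a cube, and we recover the values of \cite[Thm.~2]{Bim25} for maximal Weinstein neighbourhoods. The case $p=2$ settles both questions left open there.\footnote{The real quadric $Q_{1,1}(\R)$ is a flat square torus, hence decomposable. Its capacity is $2\cdot\sys$, so it has to be excluded from \cite[Thm.~4]{Bim25}.}

\subsection*{Contractible orbits}
For the $\pi_1$-sensitive Hofer--Zehnder capacity $c^\circ_{HZ}$, which only takes contractible periodic orbits into account, no assumption is needed.

\begin{theorem}\label{sensitive}
For every compact symmetric space $N$ and every invariant domain $\Omega$, we have $c_{HZ}^\circ(D_\Omega N)=\ell(\Omega)$.
\end{theorem}

\subsection*{The symmetry assumption}
The assumption in Theorem~\ref{main} cannot be removed. Take $N=\R^2/\Z^2$, and let $\Omega$ be the open triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$. Then $\ell(\Omega)=\infty$. Moreover $w(\Omega)=2$, because $F_\Omega$ takes positive integer values on $\Z^2\setminus0$ and $F_\Omega(\pm(1,0))=1$. But $D_\Omega N$ has volume $3/2$, so $c_G(D_\Omega N)\le\sqrt3$. The bound $c_{HZ}\le\min\{\ell,w\}$ holds without the assumption. We do not decide whether it is always an equality.

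\subsection*{Method}
Both bounds come from the complexification of $N$. The upper bound uses Lu's theorem \cite{Lu06}, as in \cite{Bim25}. We replace the ambient Hermitian symmetric space by a projective compactification adapted to $\Omega$, and obtain a non-zero Gromov--Witten invariant from the theorem of Koll\'ar and Ruan. Our rational curves are the highest weight curves studied in \cite{BF15,BKP23}. Minimal rational curves were used to bound Gromov widths in \cite{BCF22}. For the lower bound we construct matrix coefficients that vanish at $o$ to the right order in every direction (Lemma~\ref{pole}). They yield balls by the standard mechanism behind Seshadri constants \cite{Dem92,MP94,WN18}, which is also used in \cite{OAI26}.

\subsection*{Outline}
Section~\ref{prelim} collects the facts we need about symmetric spaces. In Section~\ref{embedding} we embed $D_\Omega N$ into a projective manifold and exhibit rational curves in it. Section~\ref{capacities} contains the upper bound (Section~\ref{secupper}), the ball embeddings (Sections~\ref{secpole} and~\ref{secproduct}) and the proofs of the results above (Sections~\ref{secproofs} and~\ref{secdisc}).

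\section{Compact symmetric spaces}\label{prelim}

\subsection{Roots and lattices}
The facts recalled here can be found in \cite[Ch.~V, VII]{Hel01} and \cite{Loo69}. Let $\sigma$ be the involution of $K$, so that $H\subset K^\sigma$. Extend the metric on $\fl$ to an inner product on $\fk$ that is invariant under $K$ and $\sigma$.

\subsection*{Irreducible factors}
There is an orthogonal splitting into $\sigma$-invariant ideals
\[
\fk=\fz\oplus\fk_1\oplus\dots\oplus\fk_m,\qquad\fk_j=\fh_j\oplus\fl_j,
\]
where $\fk_j$ is semisimple and $\fh_j$ acts irreducibly on $\fl_j$. Correspondingly $\fa=\fz\oplus\fa_1\oplus\dots\oplus\fa_m$ and $W=W_1\times\dots\times W_m$. The group $W_j$ acts irreducibly and non-trivially on $\fa_j$, and it fixes the other summands. The universal cover of $N$ is $\fz\times\widetilde N_1\times\dots\times\widetilde N_m$, with compact $\widetilde N_j$. We call $N$ \emph{irreducible} if $\fz=0$ and $m=1$. Every $H$-orbit in $\fl$ meets $\fa$ in exactly one $W$-orbit.

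Put $\Lambda_0:=\Lambda\cap\fz$. The central torus $\T:=\exp(\fz)\cong\fz/\Lambda_0$ acts freely on $N$.

\subsection*{Restricted roots}
We regard the restricted roots as vectors. Thus $\alpha\in\fa\setminus0$ belongs to $\Sigma$ if there is a non-zero $Z\in\fk^\C$ with $[iX,Z]=\langle\alpha,X\rangle Z$ for all $X\in\fa$. The orthogonal complement of the centralizer of $\fa$ in $\fk$ has an orthonormal basis consisting of pairs $U\in\fh$, $V\in\fl$. Each pair belongs to a root $\alpha$, every root has such a pair, and
\begin{equation}\label{pair}
[X,U]=\langle\alpha,X\rangle V,\qquad[X,V]=-\langle\alpha,X\rangle U\qquad(X\in\fa).
\end{equation}
It follows that $[U,V]=\alpha$. With $S:=\alpha/|\alpha|$ we get
\begin{equation}\label{triple}
[S,U]=|\alpha|V,\qquad[U,V]=|\alpha|S,\qquad[V,S]=|\alpha|U.
\end{equation}
So $S,U,V$ span a copy of $\mathfrak{su}(2)$. In particular $U$ is $K$-conjugate to $S$ and to $-S$, and
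\begin{equation}\label{lowering}
[iU,S\pm iV]=\mp|\alpha|(S\pm iV).
\end{equation}

\subsection*{The unit lattice}
We have $\langle\alpha,\Lambda\rangle\subset\pi\Z$ for all $\alpha\in\Sigma$, and $\pi_1(N)\cong\Lambda/\Lambda_c$. The lattice $\Lambda_c$ is generated by the vectors
\[
v_\alpha:=\frac{2\pi\alpha}{|\alpha|^2},\qquad\alpha\in\Sigma.
\]
Let $\theta_j$ be a root of maximal length in $\fa_j$ and put $v_j:=v_{\theta_j}$.

Averaging over $W$ is the orthogonal projection onto $\fz$. Hence $\Omega_0:=\Omega\cap\fz$ is also the projection of $\Omega$, and $F_{\Omega_0}=F_\Omega|_\fz$. Put
\[
w_0(\Omega):=\min_{v\in\Lambda_0\setminus0}\big(F_\Omega(v)+F_\Omega(-v)\big).
\]

\begin{lemma}\label{lattice}
We have $\ell(\Omega)=\min_jF_\Omega(v_j)$ and $\min\{\ell(\Omega),w(\Omega)\}=\min\{\ell(\Omega),w_0(\Omega)\}$.
\end{lemma}

\begin{proof}
Let $v\in\Lambda_c\setminus0$, and choose $j$ such that its component $v'\in\fa_j$ is non-zero. Averaging over the other factors of $W$ shows that $v'\in\conv(Wv)$. The $v_\alpha\in\fa_j$ form an irreducible root system, in which $v_j$ is a shortest root, and $v'$ lies in its root lattice. The convex hull of the Weyl orbit of a non-zero element of the root lattice contains the shortest roots \cite[\S2]{Ste98}. So $v_j\in\conv(Wv)$, and $F_\Omega(v_j)\le F_\Omega(v)$ by convexity and invariance.

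Next let $v\in\Lambda\setminus\fz$, and choose $\alpha$ with $\langle\alpha,v\rangle\ne0$. If $s_\alpha\in W$ is the reflection in $\alpha$, then $v-s_\alpha v=\pi^{-1}\langle\alpha,v\rangle v_\alpha$ lies in $\Lambda_c\setminus0$. Therefore
\[
\ell(\Omega)\le F_\Omega(v-s_\alpha v)\le F_\Omega(v)+F_\Omega(-v),
\]
which gives the second claim.
\end{proof}

\subsection{Complexification}
Put $G:=K^\C$ and $Y:=G/H^\C$. This is a smooth affine variety. By Mostow's decomposition \cite{Mos55}, the map
\[
K\times_H\fl\longrightarrow Y,\qquad[k,X]\longmapsto k\exp(iX)o
\]
is a diffeomorphism. A unitary representation $R$ of $K$ on a space $E$ extends to $G$, and we also write $R$ for its derivative. It defines a regular map
\[
\Psi\colon Y\to\operatorname{End}(E),\qquad\Psi(g\cdot o):=R\big(g\,\sigma(g)^{-1}\big).
\]
For $g\in G$ and $Z\in\fl^\C$ it satisfies
\begin{equation}\label{cartan}
\Psi(gy)=R(g)\Psi(y)R(\sigma(g))^{-1},\qquad\Psi(\exp(Z)o)=\exp(2R(Z)).
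\end{equation}

Extend $\fa$ to a maximal abelian subalgebra $\ft\subset\fk$, which is then $\sigma$-invariant. We regard weights of $K$ as vectors $\mu\in\ft$, with $iX$ acting by $\langle\mu,X\rangle$. Since $\sigma$ preserves the weight lattice, the rational multiples of weights are dense in $\fa$.

We call an invariant domain $P$ an \emph{integral polytope} if it is the interior of $\conv(W\xi_1\cup\dots\cup W\xi_s)$, where the $\xi_a/2\in\fa$ are weights. For every invariant domain $\Omega$ and $\varepsilon>0$, there are $b>0$ and an integral polytope $P$ with
\begin{equation}\label{approx}
b\,\overline\Omega\subset P\subset(1+\varepsilon)b\,\Omega .
\end{equation}
To $P$ we associate the direct sum $R$ of the irreducible representations with extremal weights $\xi_a/2$. Using the Hilbert--Schmidt norm, we define the $K$-invariant plurisubharmonic function
\[
\rho_P:=\tfrac12\log\big(1+\|\Psi\|^2\big)\colon Y\to\R .
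\]

\begin{lemma}\label{growth}
For $X\in\fa$, the largest eigenvalue of $R(2iX)$ is $F_P(X)$. Consequently
\[
\rho_P(k\exp(iX)o)=F_P(X)+O(1),
\]
uniformly in $k\in K$ and $X\in\fa$.
\end{lemma}

\begin{proof}
It suffices to treat one extremal weight $\xi/2$. The largest eigenvalue and the support function of $\conv(W\xi)$ are both $W$-invariant in $X$. So we may assume that $X$ and $\xi$ lie in a common closed chamber of $\Sigma$. The roots of $(\fk,\ft)$ restrict on $\fa$ to elements of $\Sigma\cup\{0\}$, so none of them takes values of strictly opposite signs on $X$ and $\xi$. Hence $X$ and $\xi$ also lie in a common closed chamber of $\ft$, and both quantities equal $\langle\xi,X\rangle$. The second claim follows from \eqref{cartan} and $F_P\ge0$.
\end{proof}

\section{Symplectic embedding}\label{embedding}

We equip $T^*N$ with the form $-\dd\lambda=\dd q\wedge\dd p$. The sign does not affect any of our capacities. We use $\dd^c\rho:=-\dd\rho\circ J$, so that $\ddc\log|z|=2\pi\delta_0$ on $\C$. The construction has three steps:
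\begin{enumerate}
\item an explicit symplectic embedding of $Y$ into $T^*N$ for each invariant K\"ahler potential,
\item a projective compactification of $Y$ adapted to an integral polytope,
\item area estimates for two kinds of rational curves.
\end{enumerate}

\subsection{The Legendre map}
The following is a version of the correspondence between invariant plurisubharmonic functions and convex functions; compare \cite{AL92}.

\begin{proposition}\label{legendre}
Let $\rho$ be a smooth, $K$-invariant, strictly plurisubharmonic function on $Y$. Put $f(X):=\rho(\exp(iX)o)$ for $X\in\fl$. Then
\[
\Phi\colon(Y,\ddc\rho)\to T^*N,\qquad k\exp(iX)o\mapsto[k,\nabla f(X)]
\]
is a symplectic embedding. Let $\Omega$ be an invariant domain. If $f-F_\Omega$ is bounded below on $\fa$, then $\Phi(Y)\supset D_\Omega N$. If it is bounded, then $\Phi(Y)=D_\Omega N$.
\end{proposition}

\begin{proof}
The function $f$ is $H$-invariant, so $\Phi$ is well defined and equivariant, and $\nabla f(\fa)\subset\fa$. We claim that $\Phi^*\lambda=\dd\rho\circ J$. By invariance and continuity it suffices to check this at $y=\exp(iX)o$ with $X\in\fa$ regular.

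Denote fundamental vector fields by $Z^\#$. For $Z\in\fk$ we have $\Phi^*\lambda(Z^\#_y)=\langle\nabla f(X),Z\rangle$. Identify $T_yY$ with $\fl^\C$ by means of $\exp(iX)$. For a pair $U,V$ as in \eqref{pair} and $a:=\langle\alpha,X\rangle\neq0$, we find
\[
U^\#_y=-i\sinh(a)V,\qquad V^\#_y=\cosh(a)V .
\]
So $U_y^\#$ and $V_y^\#$ span a complex line tangent to the $K$-orbit. The form $\dd\rho\circ J$ vanishes on this line because $\rho$ is invariant, and $\Phi^*\lambda$ vanishes on it because $U,V\perp\fa$. For $Z\in\fa$, both forms equal $\langle\nabla f(X),Z\rangle$ on $Z^\#_y$, and both vanish on $(iZ)_y^\#$. These vectors span $T_yY$, which proves the claim. Thus $\Phi^*(-\dd\lambda)=\ddc\rho$.

In particular $\Phi$ is a local diffeomorphism, so the Hessian of $f$ is non-degenerate on all of $\fl$. It is positive definite at $0$, since $\rho(\exp((s+it)X)o)=f(tX)$ is strictly subharmonic in $s+it$ for $X\ne0$. Hence it is positive definite everywhere. So $\nabla f$ is injective, and so is $\Phi$.

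Suppose $f-F_\Omega$ is bounded below and $\xi\in\Omega$. Then $f-\langle\xi,\cdot\rangle$ attains a minimum on $\fa$, so $\xi\in\nabla f(\fa)$. Conversely, if $\xi\in\nabla f(\fa)$, then $f-\langle\xi,\cdot\rangle$ is bounded below on $\fa$. If $f-F_\Omega$ is bounded above, this forces $\xi\in\overline\Omega$. As $\nabla f(\fa)$ is open in $\fa$, it is then contained in $\Omega$.
\end{proof}

\subsection{Compactification}

\begin{proposition}\label{compactification}
Let $P$ be an integral polytope. There is a smooth projective $G$-variety $M$ containing $Y$ as an open orbit, with the following properties.
\begin{enumerate}
\item $M\setminus Y$ is the support of an effective ample divisor $\Delta$.
\item $\ddc\rho_P$ extends to a semipositive form $\omega_P$ on $M$, with $[\omega_P]/2\pi$ integral.
\item There is a K\"ahler form $\omega_\Delta$ on $M$, with $[\omega_\Delta]/2\pi$ dual to $\Delta$, such that $D_PN$ embeds symplectically into $(Y,\omega_P+\delta\omega_\Delta)$ for every $\delta>0$.
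\end{enumerate}
\end{proposition}

\begin{proof}
Choose an equivariant closed embedding $\iota$ of $Y$ into a finite-dimensional $G$-module $E'$. Let $M'$ be the closure of the image of
\[
Y\to\mathbb P(\C\oplus\operatorname{End}E)\times\mathbb P(\C\oplus E'),\qquad y\mapsto\big([1:\Psi(y)],[1:\iota(y)]\big).
\]
By \eqref{cartan} this is a $G$-variety. The two hyperplanes at infinity add up to an effective ample Cartier divisor $\Delta'$ on $M'$, with support $M'\setminus Y$.

Let $\beta\colon M\to M'$ be an equivariant resolution, obtained by blowing up centres over the singular locus \cite[Ch.~3]{Kol07}. There is a divisor $\mathcal E$ supported in $M\setminus Y$ such that $-\mathcal E$ is $\beta$-ample. For large $n$, the divisor $\Delta:=n\beta^*\Delta'-\mathcal E$ satisfies (1). For (2), pull back the Fubini--Study form of the first factor.

Choose a positively curved Hermitian metric on $\mathcal O(\Delta)$, and let $s_\Delta$ be the canonical section. The function $-\log\|s_\Delta\|$ on $Y$ is bounded below, and its $\ddc$ extends to a K\"ahler form on $M$. Averaging over $K$ gives an invariant function $\rho_\Delta$ with the same two properties. Let $\omega_\Delta$ be the extension of $\ddc\rho_\Delta$. Now (3) follows from Lemma~\ref{growth} and Proposition~\ref{legendre}, applied to $\rho_P+\delta\rho_\Delta$.
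\end{proof}

\subsection{Rational curves}

\begin{lemma}\label{curves}
For every $v\in\Lambda\setminus0$ there is a rational curve in $M$ through $o$ of $\omega_P$-area at most $F_P(v)+F_P(-v)$. For every $\alpha\in\Sigma$ there is one of $\omega_P$-area at most $F_P(v_\alpha)$.
\end{lemma}

\begin{proof}
Let $v\in\Lambda\setminus0$. Since $\exp(v)\in H\subset K^\sigma$, we have $\exp(2v)=1$. Hence $z\mapsto\exp(zv)o$ is a non-constant algebraic map $\C/\Z\cong\C^*\to Y$, and it extends to $\C\mathrm P^1\to M$. Along it, $\rho_P$ is a convex function $g$ of $t=\operatorname{Im}z$, and $g(t)=F_P(tv)+O(1)$. Its area is therefore
\[
\int_\R g''(t)\,\dd t=F_P(v)+F_P(-v).
\]

For $\alpha\in\Sigma$, take $S,U,V$ as in \eqref{triple} and put $Z:=S+iV\in\fl^\C$. This is a nilpotent element of a copy of $\mathfrak{sl}(2,\C)$. So $z\mapsto\exp(zZ)o$ is a non-constant algebraic map $\C\to Y$. As $U$ is conjugate to $\pm S$, Lemma~\ref{growth} shows that the spectrum of $R(iU)$ lies in an interval of length $F_P(S)$. By \eqref{lowering}, the operator $R(Z)$ lowers eigenvalues by $|\alpha|$. Thus $\Psi(\exp(zZ)o)=\exp(2zR(Z))$ is a polynomial in $z$ of degree at most
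\[
F_P(S)/|\alpha|=F_P(v_\alpha)/2\pi .
\]
The area of the curve is $2\pi$ times this degree.
\end{proof}

\section{Computing capacities}\label{capacities}

We write $B(c):=\{\pi|z|^2<c\}$ for the ball of capacity $c$, in whichever dimension is needed. The Gromov width is the supremum of the $c$ for which $B(c)$ embeds symplectically in codimension zero. Call a compactly supported Hamiltonian $\mathcal H\ge0$ \emph{simple} if it equals its maximum on a non-empty open set. The capacity $c_{HZ}$ is the supremum of $\max\mathcal H$ over simple Hamiltonians without non-constant periodic orbits of period at most $1$. For $c^\circ_{HZ}$, only contractible such orbits are forbidden. We have $c_G\le c_{HZ}\le c_{HZ}^\circ$. These three capacities of $D_\Omega N$, as well as $\ell(\Omega)$ and $w(\Omega)$, are monotone and homogeneous of degree one in $\Omega$.

\subsection{The upper bound}\label{secupper}
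We use two results on genus zero Gromov--Witten invariants. The first goes back to Hofer and Viterbo \cite{HV92}.

\begin{theorem}[{\cite[Thm.~1.10 and (1.7)]{Lu06}}]\label{lu}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension at least four. Let $Q\subset M$ be a compact submanifold of codimension zero with connected boundary, and let $\gamma\in H_*(M;\Q)$ be represented by a cycle in $M\setminus Q$. If $\mathrm{GW}_A([pt],\gamma,\gamma_1,\dots,\gamma_s)\neq0$ for some $s\geq1$ and some classes $\gamma_1,\dots,\gamma_s$, then $c_{HZ}(Q,\omega)\le\omega(A)$.
\end{theorem}

The second is due to Koll\'ar \cite[Thm.~4.2.10]{Kol98} and Ruan \cite[Prop.~4.9]{Rua99}. We state it in the form given by its proof; see also \cite[Thm.~4.2]{HLR08}. A rational curve $u\colon\C\mathrm P^1\to M$ is \emph{free} if $u^*TM$ is a sum of line bundles of non-negative degree.

\begin{theorem}[\cite{Kol98,Rua99}]\label{kr}
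Let $M$ be a polarized smooth projective variety and $x\in M$ a point such that all rational curves through $x$ are free. If $A$ is the class of a rational curve of least degree through $x$, then $\mathrm{GW}_A([pt],\gamma_1,\dots,\gamma_s)\ne0$ for some $s\ge0$ and some classes $\gamma_1,\dots,\gamma_s$.
\end{theorem}

Here minimality excludes bubbling and multiple covers, and freeness gives regularity. So the curves through $x$ in class $A$ form a compact complex manifold of the expected dimension. The invariant is the actual, positive, number of those that meet sufficiently many general linear sections of codimension two.

\begin{proposition}\label{upper}
For every $N$ and $\Omega$, we have $c_{HZ}(D_\Omega N)\le\min\{\ell(\Omega),w(\Omega)\}$.
\end{proposition}

\begin{proof}
If $\dim N=1$, then $D_\Omega N$ is an annulus of area $w(\Omega)$, and it embeds into the disc of the same area. Assume $\dim N\ge2$. Choose $b$ and $P$ as in \eqref{approx} and $M$ as in Proposition~\ref{compactification}. For rational $\delta>0$, the class of $\omega:=\omega_P+\delta\omega_\Delta$ is a multiple of an ample class.

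Let $C$ be any rational curve through $o$, and let $A$ be the class of a rational curve of least $\omega$-area through $o$. The vector fields of the $G$-action span $T_oM$. So for every rational curve $u$ through $o$, the bundle $u^*TM$ is generated by global sections at one point, and hence $u$ is free. Theorem~\ref{kr} gives a non-zero invariant in class $A$ with a point constraint. Since $A\cdot\Delta>0$, the divisor axiom gives
\[
\mathrm{GW}_A([pt],[\Delta],[\Delta],\gamma_1,\dots,\gamma_s)\neq0 .
\]

The closure of $D_{b\Omega}N$ is a compact subset of $D_PN$. For large $r$, it therefore embeds into the interior of $Q:=\{k\exp(iX)o\mid|X|\le r\}\subset Y$. The boundary of $Q$ is connected, and $Q$ is disjoint from $\Delta$. By Theorem~\ref{lu},
\[
b\cdot c_{HZ}(D_\Omega N)\le\omega(A)\le\omega_P(C)+\delta\,\omega_\Delta(C).
\]
Let $\delta\to0$, and take for $C$ the curves of Lemma~\ref{curves}. With Lemma~\ref{lattice} we obtain
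\[
b\cdot c_{HZ}(D_\Omega N)\le\min\{\ell(P),w(P)\}\le(1+\varepsilon)b\min\{\ell(\Omega),w(\Omega)\}.
\]
Finally let $\varepsilon\to0$.
\end{proof}

\subsection{Embedding balls via logarithmic poles}\label{secpole}
The next lemma is a variant of a standard construction \cite{Dem92,MP94,WN18,OAI26}. We prove the version that we need.

\begin{lemma}\label{ball}
Let $\rho$ be a smooth strictly plurisubharmonic function on a complex manifold $Y$. Let $\phi\colon Y\to\C^s$ be holomorphic and put $u:=\log|\phi|$. Assume that $u=\nu\log|z|+O(1)$, with $\nu>0$, in holomorphic coordinates $z$ centred at some point. Assume also that all sublevel sets of $\rho-u$ are compact. Then $c_G(Y,\ddc\rho)\ge2\pi\nu$.
\end{lemma}

\begin{proof}
Let $\rmax(x,y)$ be a regularized maximum: smooth, convex, non-decreasing in each variable, commuting with the addition of constants, and equal to $\max(x,y)$ for $|x-y|\ge1$. It preserves strict plurisubharmonicity.

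Fix $0<a<\nu$ and choose $\delta>0$ with $(1-\delta)\nu>a$. The function $u':=(1-\delta)u+\delta\rho$ is smooth and strictly plurisubharmonic where $\phi\neq0$. Choose a coordinate ball $\{|z|\le r\}$ in which $\phi$ vanishes only at the centre, and put
\[
g_\tau(z):=\tfrac a2\log(\tau^2+|z|^2)-C,\qquad0<\tau\le1 .
\]
Fix $C$ so large that $u'>g_\tau+1$ and $u'>\rho-C+1$ near $\{|z|=r\}$, for all $\tau$. Since $g_\tau\ge a\log|z|-C$ and $a<(1-\delta)\nu$, there is $r'\in(0,r)$, independent of $\tau$, with $g_\tau>u'+1$ on $\{|z|\le r'\}$.

Define $\tilde\rho:=\rmax(u',g_\tau)$ on $\{|z|\le r\}$ and $\tilde\rho:=\rmax(u',\rho-C)$ elsewhere. Both expressions equal $u'$ near $\{|z|=r\}$. The function $\tilde\rho$ equals $g_\tau$ on $\{|z|\le r'\}$. It equals $\rho-C$ near the other zeros of $\phi$, and also outside a compact set, because $\rho-u'=(1-\delta)(\rho-u)$. So $\tilde\rho$ is smooth and strictly plurisubharmonic on $Y$.

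The linear path from $\ddc\rho$ to $\ddc\tilde\rho$ consists of K\"ahler forms, and its derivative has the compactly supported primitive $\dd^c(\tilde\rho-\rho)$. By Moser's argument, the two forms are symplectomorphic. Finally, the map $z\mapsto\sqrt{2a}\,z/\sqrt{\tau^2+|z|^2}$ identifies $(\{|z|<r'\},\ddc g_\tau)$ with the ball of capacity $2\pi a\,r'^2/(\tau^2+r'^2)$. Let $\tau\to0$ and $a\to\nu$.
\end{proof}

We now construct $\phi$. Let $N$ be irreducible, with a root $\theta$ of maximal length. Let $\xi/2\in\fa$ be a non-zero weight. Since $W$ acts irreducibly, the interior $P$ of $\conv(W\xi)$ contains $0$, so it is an integral polytope. Put
\[
\nu:=F_P(v_\theta)/2\pi>0 .
\]

\begin{lemma}\label{pole}
There is a regular map $\phi\colon Y\to\C^s$ such that $\log|\phi|-\rho_P$ is bounded above and
\[
\log|\phi(\exp(Z)o)|=\nu\log|Z|+O(1)\qquad\text{as }Z\to0\text{ in }\fl^\C .
\]
Moreover, $\rho_P$ is strictly plurisubharmonic.
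\end{lemma}

\begin{proof}
Take $S,U,V$ as in \eqref{triple} for $\alpha=\theta$. By Lemma~\ref{growth}, the extreme eigenvalues of $R(iU)$ are $\pm F_P(S)/2=\pm\nu|\theta|/2$. By the representation theory of $\mathfrak{su}(2)$, the number $\nu$ is an integer. Let $\Pi_\pm$ be the orthogonal projections onto the two extreme eigenspaces, and define
\[
\phi_0(y):=\big(\Pi_-\Psi(y)\Pi_+,\ \Pi_+\Psi(y)\Pi_-\big).
\]

\smallskip
\noindent\underline{\textit{Order of vanishing:}}
Since $U$ is conjugate to $S$ and $\theta$ has maximal length, the eigenvalues of $\operatorname{ad}(iU)$ lie in $[-|\theta|,|\theta|]$. This operator preserves $\fl^\C$, because $U\in\fh$. For $Z\in\fl^\C$, let $Z_\pm\in\fl^\C$ be its components in the eigenspaces for $\pm|\theta|$.

Each factor $R(Z)$ shifts the eigenvalues of $R(iU)$ by at most $|\theta|$. Passing from one extreme eigenspace to the other therefore takes at least $\nu$ factors, and with exactly $\nu$ factors each shift must be maximal. By \eqref{cartan},
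\begin{equation}\label{leading}
\phi_0(\exp(Z)o)=\frac{2^\nu}{\nu!}\big(\Pi_-R(Z_-)^\nu\Pi_+,\ \Pi_+R(Z_+)^\nu\Pi_-\big)+O(|Z|^{\nu+1}).
\end{equation}

\smallskip
\noindent\underline{\textit{The leading term:}}
Suppose $Z_-\ne0$, and write $Z_-=S'+iV'$ with $S',V'\in\fl$. The eigenvalue equation reads
\[
[S',U]=|\theta|V',\qquad[U,V']=|\theta|S'.
\]
As $\operatorname{ad}U$ is skew-symmetric, $|S'|=|V'|$, and after rescaling we may assume that both norms are $1$. Then
\[
\langle[V',S'],U\rangle=\langle V',[S',U]\rangle=|\theta| .
\]
On the other hand $|[V',S']|\le|\theta|$, because $S'$ is conjugate to a unit vector in $\fa$. Equality in the Cauchy--Schwarz inequality gives $[V',S']=|\theta|U$.

So $S',U,V'$ also satisfy \eqref{triple}. Hence $Z_-$ is a lowering operator of an $\mathfrak{sl}(2,\C)$ with semisimple element $2iU/|\theta|$. The top eigenvalue of this element on $E$ is $\nu$, and therefore $\Pi_-R(Z_-)^\nu\Pi_+\ne0$. The same argument, with $U$ replaced by $-U$, applies to $Z_+$.

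The leading term in \eqref{leading} thus vanishes only if $Z_+=Z_-=0$. By \eqref{lowering}, this implies that $Z$ is Hermitian orthogonal to $S+iV$ and to $S-iV$, and hence to $S$.

\smallskip
\noindent\underline{\textit{All directions:}}
Since $H$ acts irreducibly on $\fl$, there are $h_1,\dots,h_n\in H$ such that the vectors $\operatorname{Ad}_{h_a}^{-1}S$ span $\fl$. Put
\[
\phi(y):=\big(\phi_0(h_1y),\dots,\phi_0(h_ny)\big).
\]
Then $|\phi|\le C\|\Psi\|$ by \eqref{cartan}. As $h\exp(Z)o=\exp(\operatorname{Ad}_hZ)o$, the Taylor series of $\phi(\exp(Z)o)$ starts with a homogeneous polynomial map of degree $\nu$ that vanishes only at $Z=0$. This proves the first assertion.

If $R(Z)=0$, then $\phi(\exp(tZ)o)$ is constant in $t$, so $Z=0$. Hence $\Psi$ is an immersion at $o$, and by equivariance everywhere. Thus $\rho_P$ is strictly plurisubharmonic.
\end{proof}

\begin{proposition}\label{irreducible}
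Let $N$ be irreducible, let $\xi\in\fa\setminus0$ be a rational multiple of a weight, and let $P$ be the interior of $\conv(W\xi)$. Then $c_G(D_PN)\ge F_P(v_\theta)$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\xi/2$ is a weight. Put $\rho:=(1+\varepsilon)\rho_P$ with $\varepsilon>0$. By Lemma~\ref{pole} we have $\rho-\log|\phi|\ge\varepsilon\rho_P-C$, and $\rho_P$ is proper by Lemma~\ref{growth}. Lemma~\ref{ball} gives $c_G(Y,\ddc\rho)\ge2\pi\nu=F_P(v_\theta)$. By Proposition~\ref{legendre}, $(Y,\ddc\rho)$ is symplectomorphic to $D_{(1+\varepsilon)P}N$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Combining the factors}\label{secproduct}
In general $D_\Omega N$ does not contain the product of the domains belonging to the factors of $N$. We therefore need embeddings that send smaller concentric balls into proportionally smaller domains. Explicit embeddings of this kind are used in \cite{Kar21}. Here they come from isotopy extension.

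\begin{lemma}\label{nested}
Let $0<c<c_G(D_\Omega N)$ and $\varepsilon>0$. There is a symplectic embedding $\psi\colon B(c)\to D_\Omega N$ such that
\[
\psi(z)\in D_{(t+\varepsilon)\Omega}N,\qquad\text{where }t=\pi|z|^2/c .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a symplectic embedding of a neighbourhood of $\overline{B(c)}$ into $D_\Omega N$. Using fibrewise multiplication, put $\varphi_s(z):=s\cdot\varphi(z/\sqrt s)$ for $0<s\le1$. This embeds $\overline{B(sc)}$ symplectically into $D_{s\Omega}N$. Fix $n>1/\varepsilon$ and put $s_k:=k/n$.

Let $1\le k<n$. The restrictions of the maps $\varphi_s$, $s\in[s_k,s_{k+1}]$, to $\overline{B(s_kc)}$ form a symplectic isotopy inside $D_{s_{k+1}\Omega}N$. Since the ball is simply connected, there is a Hamiltonian diffeomorphism $\chi_k$, compactly supported in $D_{s_{k+1}\Omega}N$, with $\chi_k\circ\varphi_{s_{k+1}}=\varphi_{s_k}$ on $\overline{B(s_kc)}$.

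Put $\psi:=\chi_1\circ\dots\circ\chi_{n-1}\circ\varphi$. On $\overline{B(s_kc)}$ we have $\psi=\chi_1\circ\dots\circ\chi_{k-1}\circ\varphi_{s_k}$, and $\chi_1,\dots,\chi_{k-1}$ preserve $D_{s_k\Omega}N$. Hence $\psi$ maps $\overline{B(s_kc)}$ into $D_{s_k\Omega}N$ for every $k$, which gives the claim.
\end{proof}

Write $(q,p)$ for the points of $T^*\T=\T\times\fz$. Given $c>0$, let $B_j$ be the ball of capacity $c$ and dimension $2\dim\fl_j$. For $z_j\in B_j$ put $t_j:=\pi|z_j|^2/c$.

\begin{lemma}\label{chart}
Let $0<c<\ell(\Omega)$ and $\varepsilon>0$. There are vectors $\zeta_1,\dots,\zeta_m\in\fz$ and a symplectic embedding
\[
\Xi\colon T^*\T\times B_1\times\dots\times B_m\to T^*N
\]
such that, for every $t_0\ge0$,
\begin{equation}\label{implication}
p-\sum_{j=1}^mt_j\zeta_j\in(t_0+\varepsilon)\Omega_0\quad\Longrightarrow\quad\Xi(q,p,z)\in D_{(t_0+\dots+t_m+2\varepsilon)\Omega}N .
\end{equation}
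The parallel one-form on $N$ defined by any $\zeta\in\fz$ pulls back to $\langle\zeta,\dd q\rangle$.
\end{lemma}

\begin{proof}
Let $K_j$ be the adjoint group of $\fk_j$, and let $N_j:=K_j/K_j^\sigma$. This is an irreducible symmetric space covered by $\widetilde N_j$. The adjoint representation induces the second of the maps
\begin{equation}\label{tower}
\T\times\widetilde N_1\times\dots\times\widetilde N_m\longrightarrow N\longrightarrow N_1\times\dots\times N_m .
\end{equation}
The first map is a finite, $\T$-equivariant Riemannian covering. The composition forgets $\T$ and is the natural covering on the other factors.

By Lemma~\ref{lattice}, for each $j$ there is a point of $\Omega$ whose inner product with $v_j$ exceeds $c$. After averaging over the other factors of $W$, it has the form $\zeta_j+\xi_j$ with $\zeta_j\in\fz$ and $\xi_j\in\fa_j$. After a small perturbation, $\xi_j$ is a rational multiple of a weight of $K_j$. The interior $P_j\subset\fa_j$ of $\conv(W_j\xi_j)$ then satisfies
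\[
\zeta_j+P_j\subset\Omega,\qquad F_{P_j}(v_j)>c .
\]
Choose $\varepsilon'>0$ with $m\varepsilon'\le\varepsilon/2$ and $-\varepsilon'\sum_j\zeta_j\in\frac\varepsilon2\Omega$. Proposition~\ref{irreducible} and Lemma~\ref{nested} give symplectic embeddings $\psi_j\colon B_j\to T^*N_j$ with $\psi_j(z_j)\in D_{(t_j+\varepsilon')P_j}N_j$. Lift them to $T^*\widetilde N_j$. Let $\Xi$ be the product of the identity of $T^*\T$ with these lifts, followed by the local symplectomorphism induced by the first map in \eqref{tower}. The statement about parallel forms is clear.

To see that $\Xi$ is injective, identify tangent and cotangent bundles. The differential of the second map in \eqref{tower} sends $\Xi(q,p,z)$ to $(\psi_j(z_j))_j$. So $\Xi(q,p,z)$ determines $z$. Its foot point then determines $q$, because $\T$ acts freely on $N$. Finally $p$ is determined, because the first map in \eqref{tower} is a local diffeomorphism.

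The vector $\Xi(q,p,z)$ is $K$-conjugate to $p+\sum_j(t_j+\varepsilon')\eta_j\in\fa$, for some $\eta_j\in P_j$. We rewrite this as
\[
\Big(p-\sum_jt_j\zeta_j\Big)+\sum_j(t_j+\varepsilon')(\zeta_j+\eta_j)-\varepsilon'\sum_j\zeta_j .
\]
Since $\Omega$ is convex and contains $0$, this proves \eqref{implication}.
\end{proof}

\begin{proposition}\label{lower}
For every $N$ and $\Omega$,
\[
c_G(D_\Omega N)\ge\min\{\ell(\Omega),\ c_G(\T\times\Omega_0)\},
\]
where the second entry is omitted if $\fz=0$.
\end{proposition}

\begin{proof}
Let $c$ be smaller than the right-hand side, let $\varepsilon>0$, and take $\Xi$ from Lemma~\ref{chart}. If $\fz=0$, then by \eqref{implication} the ball $\{t_1+\dots+t_m<1-2\varepsilon\}$ is mapped into $D_\Omega N$, and we are done.

Otherwise, let $B_0$ be the ball of capacity $c$ and dimension $2\dim\fz$, and put $t_0:=\pi|z_0|^2/c$. Lemma~\ref{nested}, applied to the torus $\T$, gives an embedding $\psi_0\colon B_0\to T^*\T$ whose $p$-component lies in $(t_0+\varepsilon)\Omega_0$. Lift it to $\tilde\psi_0\colon B_0\to T^*\fz$.

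On $T^*\fz\times B_1\times\dots\times B_m$, let $\Theta$ be the time-one map of the Hamiltonian $-\sum_jt_j\langle\zeta_j,q\rangle$. It preserves $q$ and every $t_j$, replaces $p$ by $p+\sum_jt_j\zeta_j$, and rotates each $z_j$ by an angle that depends only on $q$. The map $\Theta\circ(\tilde\psi_0\times\mathrm{id})$, followed by reduction of $q$ modulo $\Lambda_0$, is a symplectic immersion
\[
B_0\times B_1\times\dots\times B_m\to T^*\T\times B_1\times\dots\times B_m .
\]
It is injective. Indeed, two points with the same image have the same $t_1,\dots,t_m$. So they have the same value of $\psi_0$, and hence the same $z_0$. The rotation angles then agree, and so do the $z_j$.

Compose this embedding with $\Xi$. By \eqref{implication}, the ball $\{t_0+\dots+t_m<1-2\varepsilon\}$ is mapped into $D_\Omega N$. Its capacity is $(1-2\varepsilon)c$.
\end{proof}

\subsection{Capacities of $D_\Omega N$}\label{secproofs}
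For the flat factor we use the following known results.

\begin{theorem}[\cite{BBZ23,OAI26}]\label{flat}
\leavevmode
\begin{enumerate}
\item The unit disc cotangent bundle of a flat Riemannian torus has Gromov width $2\cdot\sys$ \cite{BBZ23}.
\item For $n\ge2$ and every origin-symmetric convex body $L\subset\R^n$ with polar body $L^\circ$, the Lagrangian product $\operatorname{int}L\times\operatorname{int}L^\circ$ has Gromov width $4$ \cite{OAI26}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Proposition~\ref{upper}. If $\pi_1(N)$ is finite, then $\fz=0$ and $w_0(\Omega)=\infty$, so Proposition~\ref{lower} and Lemma~\ref{lattice} finish the proof. If $\fz\neq0$, the same two results reduce the lower bound to
\[
c_G(\T\times\Omega_0)\ge w_0:=w_0(\Omega).
\]
Translating $\Omega_0$ changes neither side, so we may assume $\Omega_0=-\Omega_0$. If $\dim\fz=1$, then $\T\times\Omega_0$ is an annulus of area $w_0$, and the inequality is clear. If $\Omega_0$ is an ellipsoid, it follows from Theorem~\ref{flat}(1).

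In general, $F_{\Omega_0}$ is a norm, and it is at least $w_0/2$ on $\Lambda_0\setminus0$. Hence the open ball $\{F_{\Omega_0}<w_0/4\}$ injects into $\T$. This ball is $w_0/4$ times the interior of the polar body of $\Omega_0$. By Theorem~\ref{flat}(2), its product with $\Omega_0$ has Gromov width $w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sensitive}]
\underline{\textit{Upper bound:}}
Let $\mathcal H$ be a simple Hamiltonian on $D_\Omega N$ with $\max\mathcal H>\ell(\Omega)$. Pull it back to the finite covers
\[
N^{(n)}:=\fz/n\Lambda_0\times\widetilde N_1\times\dots\times\widetilde N_m .
\]
These are compact symmetric spaces with the same value of $\ell(\Omega)$. By Proposition~\ref{upper}, each pullback has a non-constant periodic orbit of period at most $1$. The length of its projection to $\fz/n\Lambda_0$ is bounded independently of $n$. For large $n$ the orbit is therefore contractible, and so is its image in $D_\Omega N$.

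\smallskip
\noindent\underline{\textit{Lower bound:}}
Let $c<\ell(\Omega)$, let $\varepsilon>0$ be small, and take $\Xi$ from Lemma~\ref{chart}. Choose $b>0$ with $\{p\in\fz\mid b|p|^2\le1\}\subset\varepsilon\Omega_0$. Let $\chi\colon[0,\infty)\to[0,\infty)$ be smooth and non-increasing, with $|\chi'|<c$, equal to $(1-4\varepsilon)c$ near $0$ and to $0$ on $[1-3\varepsilon,\infty)$. Put
\[
\mathcal H:=\chi\Big(\sum_jt_j+b\,\Big|p-\sum_jt_j\zeta_j\Big|^2\Big).
\]
By \eqref{implication} with $t_0=0$, this defines through $\Xi$ a simple Hamiltonian on $D_\Omega N$.

Its flow preserves $p$ and the $t_j$, so along each orbit the velocity $\dot q=2b\chi'\cdot(p-\sum_jt_j\zeta_j)$ is constant. The parallel one-forms integrate to zero over a contractible orbit, which forces $\dot q=0$. If the orbit is also non-constant, then $\chi'\ne0$ and so $p=\sum_jt_j\zeta_j$. In that case every $z_j$ rotates with period $c/|\chi'|>1$. Hence $c_{HZ}^\circ(D_\Omega N)\ge(1-4\varepsilon)c$.
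\end{proof}

\subsection{Capacities of disc bundles}\label{secdisc}

\begin{proof}[Proof of Corollary~\ref{riem}]
Here $\Omega$ is the unit ball, so $w(\Omega)=2\cdot\sys$. By Lemma~\ref{lattice}, $\ell(\Omega)=\min_j2\pi/|\theta_j|$. The maximal sectional curvature is $\kappa=\max_j|\theta_j|^2$ \cite[Ch.~VII, \S11]{Hel01}, and $\kappa=0$ if $m=0$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rspaces}]
Scale the metric so that $\sys=1$ and $\Lambda=\Z^r$, with orthonormal basis $e_1,\dots,e_r$. The Weyl group preserves $\Lambda$, so it acts by signed permutations. Hence the $p$-norm is invariant, and every root is proportional to some $e_a$ or some $e_a\pm e_b$.

The group $W$ permutes the coordinate axes transitively. Otherwise the roots and the unit lattice would split orthogonally, and $N$ would be a Riemannian product. In particular $\dim\fz\le1$. Clearly $w(\Omega)=2$.

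If $N$ is simply connected, then $\Lambda_c=\Lambda$ and $\ell(\Omega)=1$. Otherwise no $e_a$ lies in $\Lambda_c$, by transitivity. For $r=1$ this gives $\ell(\Omega)\ge2$, so the capacity is $2$.

For $r\ge2$ it gives $\ell(\Omega)\ge2^{1/p}$, since every integer vector other than $0$ and the $\pm e_a$ has at least this norm. By transitivity there is a root $\alpha=s(e_a\pm e_b)$ with $a\neq b$ and $s>0$. From $\langle\alpha,\Lambda\rangle\subset\pi\Z$ we get $s/\pi\in\Z$. From $v_\alpha=(\pi/s)(e_a\pm e_b)\in\Lambda$ we get $\pi/s\in\Z$. Hence $e_a\pm e_b=v_\alpha\in\Lambda_c$, and $\ell(\Omega)=2^{1/p}\le w(\Omega)$. Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
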